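\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fld}{fld}
\newcommand{\N}{\mathbb N}
\newcommand{\eL}{\mathbf L}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\rs}{\mathord{\upharpoonright}}

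\title[Prescribed indestructibility]{Co-analytic maximal cofinitary groups with prescribed indestructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the ways in which a cofinitary group from a model of CH can keep or lose maximality. For each such group there is a family $\T$ of subsets of $\N$ such that the group is maximal in exactly those extensions in which the ground model reals are non-meager and $\T$ is tall. Conversely, every family $\T$ arises from a group. This group can be made to contain any given countable cofinitary group, and to be co-analytic if the ground model is $\eL$ and $\T$ is $\Sigma^1_2$. In particular, a single $\Pi^1_1$ group in $\eL$ is maximal, and even tight, in every extension in which any group of constructible permutations is maximal.
\end{abstract}

\maketitle

\section{Introduction}

{\bf (A)} A subgroup of the group $S_\infty$ of permutations of $\N$ is \emph{cofinitary} if each of its non-identity elements has finitely many fixed points. It is a \emph{maximal cofinitary group} (an \emph{mcg}) if no larger subgroup is cofinitary. A cofinitary group stays cofinitary when the universe is enlarged, but it may lose its maximality. We ask in which extensions this happens, and what restrictions definability places on the answer.

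\medskip

{\bf (B)} In $\eL$, Gao and Zhang \cite{GZ} found an mcg with a co-analytic generating set, and Kastermans \cite{Ka} found a co-analytic mcg. Fischer, Schrittesser and T\"ornquist added indestructibility.

\begin{theorem}[{\cite[Theorem 4.1]{FST}}]\label{t.fst}
Assume $\mathbf V=\eL$. A countable cofinitary group with an enumeration arithmetical in $c$ is contained in a $\Pi^1_1(c)$ mcg which stays maximal after Cohen forcing.
\end{theorem}

The strongest subsequent result known to us is due to Fischer, Schembecker and Schrittesser \cite{FSS}. They construct in $\eL$ a co-analytic \emph{tight} cofinitary group; such groups survive Cohen, Sacks and Miller forcing, among others. See also \cite{FS}. There are Borel mcgs \cite{HS}, and even $\Sigma^0_2$ ones \cite{MeS}, but these acquire new elements whenever reals are added. A bound on indestructibility comes from Brendle, Spinas and Zhang \cite{BSZ}, who showed that every mcg has size at least $\operatorname{non}(\mathcal M)$.

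We give a complete description. Call an inner model $M$ \emph{non-meager} if $2^\N\cap M$ is non-meager. A family $\T$ of subsets of $\N$ is \emph{tall} if every infinite subset of $\N$ has infinite intersection with a member of $\T$. We identify functions with their graphs, and call the sets $\{a\}\times\N$ and $\N\times\{a\}$ \emph{lines}. A cofinitary group $\G$ is \emph{strongly tight} if, given sets $Y_i\subseteq\N^2$ ($i\in\N$) none of which is covered by finitely many lines and elements of $\G$, some $g\in\G$ has infinite intersection with every $Y_i$. This implies tightness (Remark~\ref{r.tight}).

\begin{theorem}\label{t.main}
Let $M$ be a transitive model of $\mathrm{ZFC}+\mathrm{CH}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every cofinitary group $\cH\in M$ there is a family $\T\in M$ of subsets of $\N$ such that $\cH$ is maximal in exactly those outer models of $M$ in which
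\begin{equation}\tag{$*_\T$}
M\text{ is non-meager and }\T\text{ is tall.}
\end{equation}
\item Conversely, let $\T\in M$ be any family of subsets of $\N$, and let $\G_0$ be a countable cofinitary group of $M$. There is a cofinitary group $\G\in M$ containing $\G_0$ which is maximal in exactly those outer models that satisfy $(*_\T)$. In these models every infinite partial injection has infinite intersection with an element of $\G$, and if $\N\in\T$ then $\G$ is strongly tight.
\item Suppose $M=\eL[c]$ for a real $c$. In \textup{(1)}, if $\cH$ is $\Sigma^1_2(c)$ in $M$, then so is $\T$. In \textup{(2)}, if $\T$ is $\Sigma^1_2(c)$ in $M$ and $\G_0$ has an enumeration arithmetical in $c$, then $\G$ can be chosen so that one $\Pi^1_1(c)$ formula defines it in all outer models.
\end{enumerate}
\end{theorem}

The case $\T=\{\N\}$ strengthens Theorem~\ref{t.fst}, and the construction in \cite{FSS}, as far as indestructibility can go.

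\begin{corollary}\label{c.best}
Let $\G_0$ be a countable cofinitary group with an enumeration arithmetical in $c$. There is a $\Pi^1_1(c)$ cofinitary group $\G\in\eL[c]$ containing $\G_0$ such that the following are equivalent in every outer model of $\eL[c]$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\G$ is maximal;
\item $\G$ is strongly tight;
\item some group of permutations from $\eL[c]$ is an mcg;
\item there is no eventually different real over $\eL[c]$.
\end{enumerate}
\end{corollary}

Other choices of $\T$ separate the classical forcing notions by co-analytic groups (Corollary~\ref{c.examples}). We also compute the least size of a $\Pi^1_1$ mcg, the invariant about which \cite[\S5]{FST} asks, and answer a question of Millhouse and Schembecker \cite{MiS} (Corollary~\ref{c.size}). The hypothesis CH cannot simply be dropped (Proposition~\ref{p.ch}).

\medskip

{\bf (C)} In \S\ref{s.prelim} we introduce a notion of freeness for partial injections. In \S\ref{s.one} we adjoin a single permutation to a group and prove Theorem~\ref{t.main}(1). The rest of the theorem and its consequences are proved in \S\ref{s.main}, and \S\ref{s.q} contains questions.

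Several ingredients have earlier sources. The back-and-forth construction descends from Zhang's forcing \cite{Zh}. The coding is a variant of that in \cite{FST}, and is used for Miller's method \cite{Mi}. Letting a generator catch a given function on a sparse set is an idea of Horowitz and Shelah \cite{HS}. Tall families and traces of ideals were used to describe the destructibility of mad families by Hru\v s\'ak \cite{Hr} and by Brendle and Yatabe \cite{BY}. Recently Pelayo-G\'omez \cite{PG} obtained, from $\mathfrak d=\omega_1$, a mad family surviving all $\omega^\omega$-bounding forcing. His argument also guesses in successive steps and reserves space for later stages, though we do not use its results.

\section{Notation and Preliminaries}\label{s.prelim}

\emph{Almost all} means all but finitely many. For a relation $s$ on $\N$ we put $\fld(s)=\dom(s)\cup\ran(s)$. We identify a real $x\in2^\N$ with a sequence of reals, its \emph{columns}.

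\medskip

{\bf (A)} Let $M$ be an inner model of ZFC. A function is \emph{eventually different over $M$} if it agrees only finitely often with each function in $M$. The following is the relative form of Bartoszy\'nski's characterization of $\operatorname{non}(\mathcal M)$; see \cite[\S2.4]{BJ}.

\begin{fact}\label{f.ed}
$M$ is non-meager if and only if no real is eventually different over $M$.
\end{fact}

\begin{proof}
The functions eventually different from a given one form a meager set, which gives one direction. Now suppose there is no eventually different real, and let $A\subseteq2^\N$ be meager. Fix $y\in2^\N$ and a partition of $\N$ into finite intervals such that every real agreeing with $y$ on infinitely many of them lies outside $A$. Let $F$ be increasing and such that each $[m,F(m))$ contains one of these intervals. Take an increasing $g\in M$, above the identity, with $g(m)\ge F(F(m))$ infinitely often. Infinitely many of the intervals $J_n=[g^n(0),g^{n+1}(0))$ then contain an interval of the partition.

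Let $\phi(k)$ consist of the pairs $(n,y\rs J_n)$ for the first $k+1$ such $n$. Some $\psi\in M$ equals $\phi$ infinitely often. We may assume that each $\psi(k)$ consists of $k+1$ pairs $(n,s)$, with distinct $n$ and with $s\in2^{J_n}$. In $M$, pick from each $\psi(k)$ a pair whose $n$ has not yet been used. A real of $M$ extending all the chosen $s$ lies outside $A$.
\end{proof}

\begin{fact}\label{f.branch}
Suppose $M$ is non-meager, and $T$ is a countable tree of finite sequences in $M$, without terminal nodes. Given countably many dense subsets of $T$, not necessarily in $M$, some branch of $T$ in $M$ meets all of them.
\end{fact}

Indeed, listing the immediate successors of each node, with repetitions, gives a map in $M$ from $\N^{<\omega}$ onto $T$ under which dense sets pull back to dense sets.

\medskip

{\bf (B)} A relation on $\N$ is \emph{locally finite} if it meets each line in a finite set. A \emph{metric} will always be an integer-valued metric on $\N$ with finite balls. A relation is \emph{$d$-bounded} if $d$ is bounded on it. Write $d\preceq d'$ if all $d$-bounded relations are $d'$-bounded. A set is \emph{$d$-sparse} if, for each $k$, only finitely many pairs of distinct points in it are at distance at most $k$. We use three observations.

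\begin{enumerate}[label=(D\arabic*)]
\item Given locally finite relations $R_0,R_1,\dots$, there is a metric which bounds each $R_i$ and is at most $1$ on $R_0$. (Take the path metric of the graph that joins $a$ to $a+1$, and joins $a$ to $b$ when $(a,b)\in R_i$ and $a,b\ge i$.) In particular, countably many metrics have a $\preceq$-upper bound.
\item If $d\preceq d'$, then $d'$-sparse sets are $d$-sparse. Images and preimages of $d$-sparse sets under $d$-bounded partial injections are $d$-sparse.
\item If $A$ is $d$-sparse and $h$ is a $d$-bounded permutation, then $h(a)=a$ for almost all $a\in A\cap h^{-1}[A]$.
\end{enumerate}

\medskip

{\bf (C)} A \emph{system} is a family of locally finite relations which contains the identity and is closed under composition and inversion. Examples are the subgroups of $S_\infty$ and the family of all $d$-bounded relations.

\begin{definition}
A partial injection $s$ is \emph{free over} a system $\R$ if it is empty, or if its pairs can be listed as $e_0,e_1,\dots$, with one coordinate $q_m$ of $e_m$ called the \emph{new end} and the other coordinate $o_m$ the \emph{old end}, so that for each $R\in\R$ and almost all $m$,
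\[
(q_m,b)\notin R\quad\text{for all } b\in\{o_m\}\cup\fld\{e_k:k<m\}.
\]
\end{definition}

\begin{lemma}[Cycles]\label{l.cycle}
Let $s$ be free over $\R$. Let each of $T_1,\dots,T_l$ be designated either as a member of $\R$ or as one of $s,s^{-1}$, the latter at least once. There are only finitely many closed walks $a_0,\dots,a_l=a_0$ with $(a_{i-1},a_i)\in T_i$ in which no two $s^{\pm1}$-steps use the same pair of $s$.
\end{lemma}

\begin{proof}
Let $e_m$ be the pair of largest index used by the walk. Start at $q_m$, follow the walk cyclically in the direction away from this step, and stop on reaching an $s^{\pm1}$-step. We are then at $o_m$, or at an end of some $e_k$ with $k<m$. This point is related to $q_m$ by one of finitely many members of $\R$, namely the identity and the relevant composites of the $T_i^{\pm1}$. So $m$ is bounded independently of the walk. The claim follows as all the $T_i$ are locally finite.
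\end{proof}

For a group $\cH\le S_\infty$, we write elements of $\cH*\langle X\rangle$ as reduced words in the letters $X$, $X^{-1}$ and $h\in\cH\setminus\{1\}$. Let $w[s]$ be the result of substituting the relation $s$ for $X$ in $w$. If $w=t_l\cdots t_1$ and $\sigma\in S_\infty$, the \emph{path} of $a$ under $w[\sigma]$ is given by $a_0=a$ and $a_i=t_i[\sigma](a_{i-1})$.

\begin{lemma}\label{l.cof}
Let $\cH$ be a cofinitary group contained in a system $\R$. Let $\sigma\in S_\infty$ be the disjoint union of $C$ and $D$, where $C$ is free over $\cH$ and contained in a member of $\R$, and $D$ is free over $\R$. Then $w[\sigma]$ has finitely many fixed points for every non-empty reduced word $w$. Thus $\langle\cH,\sigma\rangle$ is cofinitary, and is the free product of $\cH$ and the infinite cyclic group $\langle\sigma\rangle$.
\end{lemma}

\begin{proof}
Let $w$ be a counterexample of least length $l$. It contains $X$ or $X^{-1}$. By minimality, for almost all fixed points $a_0$ the points $a_0,\dots,a_{l-1}$ of the path are distinct. Such a path could use a pair of $\sigma$ twice only if $w$ were $XX^{-1}$ or $X^{-1}X$, and these are not reduced.

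Infinitely many of these paths agree as to which steps use $C$ and which use $D$. If some step uses $D$, this contradicts Lemma~\ref{l.cycle} for $D$ and $\R$. Otherwise it contradicts that lemma for $C$ and $\cH$.
\end{proof}

Given a partial injection $s$ and $\epsilon=\pm1$, call $(o,\epsilon)$ \emph{vacant} if $o\notin\dom(s^\epsilon)$. To \emph{fill} it with a point $q\notin\fld(s)\cup\{o\}$ is to add the pair which makes $s^\epsilon(o)=q$. This pair has old end $o$ and new end $q$.

\section{Adjoining one permutation}\label{s.one}

\subsection{Obstructions to maximality}

\begin{lemma}[Escape]\label{l.escape}
Let $\cH$ be a cofinitary group, $Y\subseteq\N$ infinite and $q\colon Y\to\N$. Suppose that each $g\in\cH$ satisfies $g(q(n))\ge n$ for almost all $n\in Y$. Then $\cH$ is not maximal.
\end{lemma}

\begin{proof}
Build a permutation $\sigma$ by filling vacancies one at a time. Fill $(o,\epsilon)$ with $q(n)$, where $n\in Y$ exceeds $o$ and all numbers used so far, and $q(n)\ge n$. The hypothesis makes $\sigma$ free over $\cH$. Apply Lemma~\ref{l.cof} with $C=\emptyset$ and $\R=\cH$.
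\end{proof}

The next lemma is a relative form of the theorem of \cite{BSZ}.

\begin{lemma}\label{l.meager}
If an inner model $M$ contains every element of some mcg, then $M$ is non-meager.
\end{lemma}

\begin{proof}
Otherwise, by Fact~\ref{f.ed}, there is $\varphi\colon\N^2\to\N$ eventually different over $M$. Let $\pi_b$ be the $b$-th prime and put $q(n)=\prod_{b<n}\pi_b^{\varphi(n,b)}$. For $g\in S_\infty\cap M$ let $g^*(n,b)$ be the exponent of $\pi_b$ in $g^{-1}(b)$, or $0$ if $g^{-1}(b)=0$. Then $g^*\in M$. If $g(q(n))=b<n$, then $g^*(n,b)=\varphi(n,b)$. So this happens for only finitely many $n$, and Lemma~\ref{l.escape} applies.
\end{proof}

\begin{lemma}[Traces]\label{l.trace}
Let $\mathcal N\in M$ be a family of codes for $G_\delta$ subsets of $2^\N$. There is $\T\in M$ such that, in every outer model in which $M$ is non-meager, $\T$ is tall if and only if the sets coded in $\mathcal N$ cover $2^\N$. If $\mathcal N$ is $\Sigma^1_2(c)$ in $M$, so is $\T$.
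\end{lemma}

\begin{proof}
Take the codes to be decreasing sequences $\langle O_k\rangle$ of open sets, and identify $\N$ with $2^{<\omega}$. In $M$, let $\T$ consist of all sets $\{t_k:k\in\N\}$ such that, for some $\langle O_k\rangle\in\mathcal N$, we have $|t_k|\ge k$ and $[t_k]\subseteq O_k$ for all $k$. If $y$ is not covered, then $\{y\rs n:n\in\N\}$ is almost disjoint from all members of $\T$.

Conversely, suppose the sets cover, and let $Y\subseteq2^{<\omega}$ be infinite. By K\"onig's lemma there is $y$ each of whose initial segments has infinitely many extensions in $Y$. Choose $\langle O_k\rangle\in\mathcal N$ with $y\in\bigcap_kO_k$. For each $k$ there is $t\in Y$ with $|t|\ge k$ and $[t]\subseteq O_k$. By Fact~\ref{f.branch}, some sequence $\langle t_k\rangle\in M$ as above has $t_k\in Y$ infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(1)]
In the Cantor space of all $y\subseteq\N^2$, consider these $G_\delta$ sets:
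\begin{itemize}
\item countably many closed sets whose union is the set of non-permutations;
\item the singletons $\{h\}$ for $h\in\cH$;
\item for each word $w$ over $\cH$, the set of $y$ such that $w[y]$ contains infinitely many pairs on the diagonal and at least one pair off it.
\end{itemize}
In any outer model, they cover the space exactly when $\cH$ is maximal. Apply Lemmas~\ref{l.meager} and~\ref{l.trace}. If $\cH$ is $\Sigma^1_2(c)$, so is the natural family of codes, which gives the first half of~(3).
\end{proof}

\subsection{Coding into a free extension}

Fix a computable map from $\N$ onto $\N\times2$ whose fibers are infinite. The fiber over $(a,i)$ is the \emph{cell of $(a,i)$}. A set $N$ is \emph{rich} for a group $\cH$ if, for every $h\in\cH$, the set $h[N]$ has infinite intersection with every cell.

\begin{lemma}[Extension]\label{l.ext}
Let $\cH$ be a countable cofinitary group of $d$-bounded permutations, and let $C$ be a $d$-bounded partial injection, free over $\cH$. Let $N$ be rich for $\cH$, with $h[N]\cap\fld(C)$ finite for all $h\in\cH$. Let $z\in2^\N$. Then there are a permutation $\sigma\supseteq C$ and a $d$-sparse set $Q\subseteq N$, uniformly arithmetical in these data and an enumeration of $\cH$, such that:
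\begin{enumerate}[label=\textup{(\alph*)}]
\item $D=\sigma\setminus C$ is free over the $d$-bounded relations, so Lemma~\ref{l.cof} applies;
\item every $g\in\langle\cH,\sigma\rangle\setminus\cH$ computes $z$;
\item for every such $g$ there are $h,h'\in\cH$ such that, for almost all $a$ with $h(a)\notin Q\cup\fld(C)$, we have $g(a)\in h'[Q]$ and $g(a)>h(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the words outside $\cH$ as $w_0,w_1,\dots$. Each has the form
\[
h_rX^{\epsilon_r}h_{r-1}\cdots h_1X^{\epsilon_1}h_0,
\]
where $r\ge1$, $h_i\in\cH$, and $\epsilon_{i+1}=\epsilon_i$ whenever $0<i<r$ and $h_i=1$.

Starting from $C$, we fill vacancies one at a time. When the $m$-th pair is added, its new end $q$ is taken from $N\setminus\fld(C)$, subject to the following rule. Let $k$ be the largest number mentioned so far, counting the old end of this pair but not the points of $\fld(C)$ as such. We require
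\begin{equation}\label{e.far}
d(q,b)>m\quad\text{for all }b\le k.
\end{equation}
Almost all $q\in N$ qualify. Let $Q$ be the set of all new ends. Then \eqref{e.far} gives (a) and makes $Q$ sparse.

We work in rounds. At the start of round $n$, each $w_j$ with $j<n$ has a \emph{pointer} $a$ and an \emph{entry} $h_0(a)$. The entries are distinct, exceed $n$, and lie outside the field of the current injection. To \emph{choose a pointer} is to choose $a$ so that its entry lies outside $\fld(C)$ and exceeds $n+1$ and all numbers mentioned so far. Entries count as mentioned.

In round $n$, first fill $(n,1)$ and $(n,-1)$ if they are vacant. Next treat each $w_j$ with $j<n$ in turn. Let $a$ be its pointer, choose its next pointer $a'$, and put $o_1=h_0(a)$. For $i=1,\dots,r$, fill $(o_i,\epsilon_i)$ with a point $q_i$ and put $o_{i+1}=h_i(q_i)$. Choose $q_i$ so that $o_{i+1}$ lies outside $\fld(C)$, exceeds all numbers mentioned before $q_i$, and differs from $q_i$ unless $h_i=1$. This excludes finitely many points of $N$. For $i<r$ it leaves $(o_{i+1},\epsilon_{i+1})$ vacant, since $\epsilon_{i+1}=\epsilon_i$ when $h_i=1$. For $i=r$, use richness to arrange also that $o_{r+1}$ is in the cell of $(a',z(n-j-1))$. No other entry has been touched. End the round by choosing a first pointer for $w_n$.

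Making least choices throughout gives a permutation $\sigma$ arithmetical in the data. If $a$ is a pointer of $w_j$, then $w_j[\sigma](a)$ reveals the next pointer and the next bit of $z$. This proves (b).

For (c), write $g$ as a word in the above form, and let $h=h_0$ and $h'=h_r$. Given $a$ with $h(a)\notin Q\cup\fld(C)$, put $o_1=h_0(a)$, $q_i=\sigma^{\epsilon_i}(o_i)$ and $o_{i+1}=h_i(q_i)$. We show by induction on $i$ that, for almost all such $a$, the step from $o_i$ to $q_i$ goes from the old end to the new end of a pair in $D$. For $i=1$ this is clear.

Assume it for $i<r$. Since $q_i\in Q$ depends injectively on $a$, we have $o_{i+1}\notin\fld(C)$ for almost all $a$. If $h_i\ne1$, then also $o_{i+1}\notin Q$ for almost all $a$, by (D3). If $h_i=1$, the next step uses a different pair, and $q_i$ is the new end of only one pair. In both cases the claim follows for $i+1$.

Hence $g(a)\in h_r[Q]$. Finally, as $h_i$ is $d$-bounded, \eqref{e.far} gives $o_{i+1}>o_i$ for almost all $a$.
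\end{proof}

\section{A co-analytic mcg with prescribed indestructibility}\label{s.main}

\subsection{The construction}\label{ss.con}

In this subsection we work in $M$, with $\T$ and $\G_0$ as in Theorem~\ref{t.main}(2).

An \emph{array} is a family $\vec u=\langle u_t:t\in2^{<\omega}\rangle$ of non-empty finite partial injections with pairwise disjoint fields. For $n\in\N$ and $x\in2^\N$ put
\[
W_n(\vec u)=\bigcup_{|t|=n}\fld(u_t),\qquad B(\vec u,x)=\bigcup_n\fld(u_{x\rs n}).
\]
If $x\ne y$, then $B(\vec u,x)\cap B(\vec u,y)$ is finite. Using CH, fix the following sequences of length $\omega_1$:
\begin{itemize}
\item distinct reals $r_\alpha$;
\item pairs $(\vec u^\alpha,S_\alpha)$, listing cofinally often every pair of an array and an infinite subset of $\N$;
\item sets $A_\alpha\in\T\cup\{\emptyset\}$, listing all members of $\T$.
\end{itemize}
Let $\delta(\alpha)\le\alpha$ be the least $\delta$ with $\vec u^\delta=\vec u^\alpha$.

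Take a metric $d$ bounding all elements of $\G_0$. Choose disjoint sets $P=\{p_0<p_1<\cdots\}$ and $N$ such that $P\cup N$ is $d$-sparse, $N$ meets every cell infinitely, and $d(p_n,b)>n$ for all $b<n$. Let $\I_\alpha$ be the ideal on $P$, possibly improper, generated by the finite sets and the sets $\{p_n:n\in A_\beta\}$ for $\beta\le\alpha$.

We construct metrics $d_\alpha$ and permutations $\sigma_\alpha$. Let $\G_\alpha$ be the group generated by $\G_0$ and $\{\sigma_\beta:\beta<\alpha\}$. We maintain the following.
\begin{enumerate}[label=(\roman*)]
\item $\G_\alpha$ is cofinitary, and is the free product of $\G_0$ and the infinite cyclic groups $\langle\sigma_\beta\rangle$, $\beta<\alpha$.
\item No cell is almost covered by finitely many sets $g[P]$ with $g\in\G_\alpha$.
\item For each $g\in\G_\alpha$ there is $I\in\I_\alpha$ such that:
\begin{itemize}
\item $g(p_n)\ge n$ whenever $p_n\notin I$;
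\item if $g\ne1$, then $g[P\setminus I]\cap P=\emptyset$;
\item if $g\notin\G_\gamma$, then $g[P\setminus I]$ is $d_\gamma$-sparse.
\end{itemize}
\end{enumerate}
These hold at $0$ by (D3) and the choice of $P$ and $N$, and they persist at limits. Stage $\alpha$ has five steps.

\smallskip\noindent
\emph{Step 1.} Choose a metric $d_\alpha$ bounding all elements of $\G_\alpha$, such that $d_\beta\preceq d_\alpha$ for $\beta<\alpha$ and each $W_n(\vec u^\alpha)$ has diameter at most $1$.

\smallskip\noindent
\emph{Step 2.} Choose $x_\alpha\in2^\N$ having every $r_\beta$, $\beta\le\alpha$, as a column.

\smallskip\noindent
\emph{Step 3.} Choose a $d_\alpha$-sparse set $N_\alpha$ such that $g[N_\alpha]\cap P$ is finite for all $g\in\G_\alpha$, together with a partition of $N_\alpha$ into sets $N^0_\alpha,N^1_\alpha$ rich for $\G_\alpha$. This is possible by (ii). Take the $k$-th point from a prescribed translate of a cell, outside the first $k$ translates of $P$, and at distance greater than $k$ from the earlier points.

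\smallskip\noindent
\emph{Step 4.} Call a partial injection $C$ \emph{suitable} if:
\begin{enumerate}[label=(C\arabic*)]
\item $C$ consists of one pair from $u^\alpha_{x_\alpha\rs n}$ for each $n$ in a cofinite subset of $S_\alpha$;
\item $\dom(C)$ and $\ran(C)$ are $d_{\delta(\alpha)}$-sparse;
\item $C$ is free over $\G_\alpha$;
\item for all $g\in\G_\alpha$, the set $g[N_\alpha]\cap\fld(C)$ is finite and $P\cap g^{-1}[\fld(C)]\in\I_\alpha$.
\end{enumerate}
Let $C_\alpha$ be suitable if this is possible, and empty otherwise. In either case (C2)--(C4) hold, $C_\alpha$ is $d_{\delta(\alpha)}$-bounded, and $\fld(C_\alpha)\subseteq B(\vec u^{\delta(\alpha)},x_\alpha)$.

\smallskip\noindent
\emph{Step 5.} Choose any real $z_\alpha$. Apply Lemma~\ref{l.ext} to $\G_\alpha,d_\alpha,C_\alpha,N^0_\alpha,z_\alpha$, obtaining $\sigma_\alpha=C_\alpha\cup D_\alpha$ and $Q_\alpha$.

\smallskip
Clause (i) at $\alpha+1$ follows from Lemma~\ref{l.cof}. For the other clauses, let $g\in\G_{\alpha+1}\setminus\G_\alpha$ and take $h,h'\in\G_\alpha$ as in Lemma~\ref{l.ext}(c). The set $h'[Q_\alpha]$ is $d_\alpha$-sparse and almost disjoint from $P$.

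By (D3) and (C4), almost all $a\in N^1_\alpha$ have $h(a)\notin Q_\alpha\cup\fld(C_\alpha)$. So $g[N^1_\alpha]\cap P$ is finite. The same is true for elements of $\G_\alpha$ by Step 3. Thus $N^1_\alpha$ is almost disjoint from every $\G_{\alpha+1}$-translate of $P$, and (ii) follows.

By Step 3 and (C4), the set of $p\in P$ with $h(p)\in Q_\alpha\cup\fld(C_\alpha)$ lies in $\I_\alpha$. Enlarge it by the set given by (iii) for $h$ and by a sufficiently large finite set, and call the result $I$. For $p_n\notin I$ we get $g(p_n)>h(p_n)\ge n$ and $g(p_n)\in h'[Q_\alpha]\setminus P$. This proves (iii).

Put $\G=\bigcup_{\alpha<\omega_1}\G_\alpha$. The next lemma says that elements added late can move points a short distance only in very restricted ways.

\begin{lemma}[Paths]\label{l.paths}
Let $\gamma\le\eta<\omega_1$ and $g\in\G\setminus\G_\eta$. The set $\{a:d_\gamma(a,g(a))\le1\}$ is covered by finitely many sets, each of which is either $d_\gamma$-sparse or of the form $v^{-1}[B(\vec u^\delta,x)]$, where $v\in\G_\eta$, $\delta<\gamma$, and $r_\eta$ is a column of $x$.
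\end{lemma}

\begin{proof}
Write $g=t_l\cdots t_1$ as a reduced word in elements of $\G_0$ and letters $\sigma_\beta^{\pm1}$. Partition the set in question into finitely many pieces according to whether each $\sigma_\beta^{\pm1}$-step of the path uses $C_\beta$ or $D_\beta$. Fix a piece $A$. The $i$-th steps of its paths lie in a relation $T_i$ which is an element of $\G_0$, some $C_\alpha^{\pm1}$, or some $D_\beta^{\pm1}$. Let $\lambda$ be the maximum of $\gamma$ and all $\delta(\alpha)$ for which $C_\alpha^{\pm1}$ occurs.

\emph{Case 1: some $D_\beta^{\pm1}$ with $\beta\ge\lambda$ occurs.} Take the largest such $\beta$. All $T_i$ other than $D_\beta^{\pm1}$ are $d_\beta$-bounded, and so is the relation $d_\gamma(a,b)\le1$, which closes up the path. By (i), almost all paths have no repeated point, so they use no pair twice. By Lemma~\ref{l.cycle}, $A$ is finite.

\emph{Case 2: Case 1 fails, and some $T_i$ is $C_\alpha^{\pm1}$ with $\delta(\alpha)=\lambda$.} Now all the $T_j$ are $d_\lambda$-bounded. So $T_{i-1}\circ\cdots\circ T_1$ is a $d_\lambda$-bounded partial injection taking $A$ into $\dom(C_\alpha)$ or into $\ran(C_\alpha)$. By (C2) and (D2), $A$ is $d_\lambda$-sparse, hence $d_\gamma$-sparse.

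\emph{Case 3: otherwise.} Then $\lambda=\gamma$. Every $D_\beta^{\pm1}$ that occurs has $\beta<\gamma$, and every $C_\alpha^{\pm1}$ that occurs has $\delta(\alpha)<\gamma$. Let $i$ be least such that $t_i=\sigma_\alpha^{\pm1}$ with $\alpha\ge\eta$. Then $T_i=C_\alpha^{\pm1}$, so $v=t_{i-1}\cdots t_1\in\G_\eta$ takes $A$ into $B(\vec u^{\delta(\alpha)},x_\alpha)$. By Step 2, $r_\eta$ is a column of $x_\alpha$.
\end{proof}

\subsection{Maximality in outer models}

We now work in an outer model of $M$. In the next two lemmas we assume that $M$ is non-meager. Since $M\models\mathrm{CH}$, this implies $\omega_1^M=\omega_1$.

For a family $\mathcal F$ of finite subsets of $\N^2$, closed under subsets, let $\overline{\mathcal F}$ consist of the sets all of whose finite subsets are in $\mathcal F$. Given a sequence $\langle\mathcal F_k\rangle\in M$ of such families, let $\K_n$ consist of the unions of at most $n$ members of $\bigcup_{k<n}\overline{\mathcal F_k}$. If the ideal $\K=\bigcup_n\K_n$ contains all finite sets, we call it an \emph{$M$-ideal}. By compactness, a set is in $\K_n$ exactly when all its finite subsets are. So membership in $\K_n$ is absolute for sets in $M$, uniformly in $n$.

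\begin{lemma}[Separation]\label{l.sep}
Let $f_i$ \textup($i\in\N$\textup) be partial injections, none of which is almost covered by finitely many elements of $\G$. There are $\gamma<\omega_1$ and an $M$-ideal $\K\supseteq\G$ which contains no $f_i$, and which contains $B\times\N$ and $\N\times B$ for every $d_\gamma$-sparse $B$.
\end{lemma}

\begin{proof}
For each $i$ there is a countable family $\mathcal E_i$ of infinite subsets of $f_i$ such that the union of any finitely many elements of $\G$ is almost disjoint from some member of $\mathcal E_i$. Indeed, if infinitely many $g\in\G$ have $f_i\cap g$ infinite, take $\aleph_0$ of these intersections. Otherwise take the single set obtained from $f_i$ by removing all such $g$.

By Fact~\ref{f.branch} there is an array $\vec u\in M$ such that, for each $f\in\bigcup_i\mathcal E_i$, infinitely many $n$ satisfy $u_t\subseteq f$ for all $t\in2^n$. Fix $\gamma$ with $\vec u^\gamma=\vec u$. Let $\J$ be the ideal generated by $\{(a,b):d_\gamma(a,b)>1\}$ and the sets $B\times\N$ and $\N\times B$, where distinct points of $B$ have $d_\gamma$-distance greater than $1$. It contains all lines, and hence $B\times\N$ and $\N\times B$ for all $d_\gamma$-sparse $B$.

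For $f\in\mathcal E_i$, each generator of $\J$ contains at most one pair of $f\cap W_n(\vec u)^2$, while the latter set has at least $2^n$ elements for infinitely many $n$. So $f\notin\J$. Hence $f_i$ is not in the ideal generated by $\J\cup\G$. Fix an ultrafilter $\U_i$ on $\N^2$ which contains $f_i$ and is disjoint from $\J\cup\G$.

Given $i$, $v\in\G$ and $\delta<\gamma$, at most one real $x$ satisfies
\begin{equation}\label{e.branch}
v^{-1}[B(\vec u^\delta,x)]\times\N\in\U_i,
\end{equation}
because two such sets intersect in finitely many lines. So for each $v$ there is $\xi(v)<\omega_1$ such that no $r_\eta$ with $\eta\ge\xi(v)$ is a column of an $x$ satisfying \eqref{e.branch}, for any $i$ and $\delta<\gamma$. Choose a limit ordinal $\eta$ with $\gamma<\eta<\omega_1$ such that $\xi(v)\le\eta$ for all $v\in\G_\eta$.

Let $\K$ be generated by $\J$, the elements of $\G_\eta$, and the sets $v^{-1}[B(\vec u^\delta,x)]\times\N$ with $v\in\G_\eta$, $\delta<\gamma$ and $r_\eta$ a column of $x$. Here $x$ ranges over all reals, not just those of $M$. Once $v$, $\delta$ and the number of the column are fixed, $x$ ranges over a compact set coded in $M$. So the subsets of the corresponding generators form a family $\overline{\mathcal F}$ with $\mathcal F\in M$, uniformly in these parameters. The other generators are also of this kind, so $\K$ is an $M$-ideal. No generator lies in $\U_i$, so $f_i\notin\K$. Lemma~\ref{l.paths} gives $\G\subseteq\K$.
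\end{proof}

Call an $M$-ideal $\K$ \emph{adequate} if $\G\subseteq\K$ and the following holds for all sufficiently large $\alpha<\omega_1$: for each $g\in\G_\alpha$ there is $I\in\I_\alpha$ such that $g[P\setminus I]\times\N$ and $\N\times g[P\setminus I]$ are in $\K$.

\begin{lemma}[Hitting]\label{l.hit}
Let $\K$ be adequate, and let $f_i\notin\K$ \textup($i\in\N$\textup) be partial injections. Then some $\sigma_\alpha$ has infinite intersection with every $f_i$.
\end{lemma}

\begin{proof}
Call a non-empty finite partial injection $u$ \emph{$n$-large} if $|u\setminus A|\ge n^3$ for all $A\in\K_n$. It suffices to consider $A\subseteq u$, so this relation between $u$ and $n$ is in $M$. Each $f_i$ has $n$-large subsets whose fields avoid any given finite set: take the union of $n^3+1$ disjoint finite subsets, none in $\K_n$.

By Fact~\ref{f.branch} there is an array $\vec u\in M$ such that each $u_t$ is $|t|$-large and each of the sets
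\[
Z_i=\{n:u_t\subseteq f_i\text{ for all }t\in2^n\}
\]
is infinite. Write $W_n=W_n(\vec u)$, and let $\delta$ be least with $\vec u^\delta=\vec u$. The $W_n$ are finite and pairwise disjoint. So a second use of Fact~\ref{f.branch} gives $S\in M$, meeting each $Z_i$ infinitely, such that
\begin{equation}\label{e.spread}
d_\delta(W_m,W_n)>m\quad\text{for all $m<n$ in $S$.}
\end{equation}
Choose $\alpha$ with $(\vec u^\alpha,S_\alpha)=(\vec u,S)$, large enough for the definition of adequacy. It suffices to show that, in $M$, a suitable $C$ exists at stage $\alpha$. For then, by (C1), $C_\alpha$ contains a pair of $f_i\cap W_n^2$ for almost all $n\in S\cap Z_i$.

Work in $M$. List $\G_\alpha$ as $\langle g_j\rangle$, and choose $I_j\in\I_\alpha$ such that
\[
K_j=g_j\cup(g_j[P\setminus I_j]\times\N)\cup(\N\times g_j[P\setminus I_j])\in\K.
\]
Each $g_j[N_\alpha]$ is $d_\alpha$-sparse, so it has at most one point in $W_n$ for almost all $n$. Let $k(n)$ be the largest $k\le n$ such that $\bigcup_{j<k}K_j\in\K_n$ and $|g_j[N_\alpha]\cap W_n|\le1$ for all $j<k$. Then $k(n)\to\infty$.

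For $n\in S$ with $n\ge3$, choose recursively a pair $(q_n,o_n)\in u_{x_\alpha\rs n}$ outside $\bigcup_{j<k(n)}K_j$ such that, for all $j<k(n)$,
\begin{itemize}
\item neither $q_n$ nor $o_n$ lies in $g_j[N_\alpha]$;
\item $g_j(q_n)$ is not an end of a previously chosen pair.
\end{itemize}
These two demands exclude at most $2n+2n^2<n^3$ pairs, so largeness leaves a choice. Let $C$ be the set of chosen pairs. Then (C1) is clear, and (C2) follows from \eqref{e.spread}. Avoiding $g_j\subseteq K_j$, together with the second demand, gives (C3), with new ends $q_n$. Avoiding the rest of $K_j$, together with the first demand, gives (C4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(2)]
Suppose first that $(*_\T)$ fails. If $M$ is meager, then $\G$ is not maximal by Lemma~\ref{l.meager}. If $\T$ is not tall, take an infinite $Y$ almost disjoint from all its members. By (iii), each $g\in\G$ satisfies $g(p_n)\ge n$ for almost all $n\in Y$. So $\G$ is not maximal, by Lemma~\ref{l.escape}.

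Now assume $(*_\T)$. Suppose towards a contradiction that $f$ is an infinite partial injection almost disjoint from all elements of $\G$. If $\dom(f)\cap v[P]$ is infinite for some $v\in\G$, tallness lets us shrink $f$ so that $\dom(f)\subseteq v[I]$ with $I\in\bigcup_\alpha\I_\alpha$. So we may assume that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $\dom(f)\subseteq v[I]$ for some $v\in\G$ and $I\in\bigcup_\alpha\I_\alpha$;
\item $\dom(f)\cap v[P]$ is finite for all $v\in\G$.
\end{enumerate}
Both alternatives survive further shrinking, so we may assume the same dichotomy for $\ran(f)$.

Take $\gamma$ and $\K$ from Lemma~\ref{l.sep}, with all $f_i=f$. In case (A), add to $\K$ the generator $(\N\setminus v[I])\times\N$. In case (B), add the generators $v[P]\times\N$ for $v\in\G_\gamma$. Do the symmetric thing for the range. The new generators are almost disjoint from $f$, so we obtain an $M$-ideal $\K'$ with $f\notin\K'$.

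We check that $\K'$ is adequate. Let $\alpha$ be large and $g\in\G_\alpha$. In case (A), if $g=v$, then $g[P\setminus I]$ misses $v[I]$. If $g\ne v$, then (iii) for $v^{-1}g$ gives $I'\in\I_\alpha$ such that $g[P\setminus I']$ misses $v[P]$. In case (B), either $g\in\G_\gamma$, or (iii) gives $I'\in\I_\alpha$ such that $g[P\setminus I']$ is $d_\gamma$-sparse. So in all cases $g[P\setminus I']\times\N\in\K'$ for some $I'\in\I_\alpha$. The range is handled in the same way, and we take the union of the two sets from $\I_\alpha$.

Lemma~\ref{l.hit} now contradicts the choice of $f$. In particular, every permutation $\tau\notin\G$ agrees infinitely often with some $g\in\G$, and then $g^{-1}\tau\ne1$ has infinitely many fixed points. So $\G$ is maximal.

Finally, suppose also that $\N\in\T$, and let $Y_i$ be as in the definition of strong tightness. Each $Y_i$ contains a partial injection $f_i$ that is not almost covered by finitely many elements of $\G$. Indeed, if infinitely many $g\in\G$ have $g\cap Y_i$ infinite, choose $f_i$ by recursion to meet $\aleph_0$ of them infinitely. Otherwise remove all such $g$ from $Y_i$. The remainder is not covered by finitely many lines, so it contains an infinite partial injection. Since $P\in\I_\alpha$ for large $\alpha$, the ideal given by Lemma~\ref{l.sep} is adequate. Apply Lemma~\ref{l.hit}.
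\end{proof}

\begin{remark}\label{r.tight}
For a tree $T$ of finite injective sequences and $s\in T$, put $Y_s=\{(k,t(k)):s\subseteq t\in T,\ |s|\le k<|t|\}$. In \cite{FSS}, $\G$ is called tight if, for any countably many trees in which no $Y_s$ is covered by finitely many elements of $\G$, one element of $\G$ meets all the $Y_s$. For such a tree, adding finitely many lines does not help to cover $Y_s$. Indeed, if the lines have indices below $m$, extend $s$ to $s'$ of length at least $m$ with $\ran(s')\cap m$ maximal; then $Y_{s'}\subseteq Y_s$ misses them. So strong tightness implies tightness.
\end{remark}

\subsection{Definability}

\begin{proof}[Proof of Theorem~\ref{t.main}(3)]
The first half was proved with (1). For the second, work in $M=\eL[c]$ and write $\T=\{A:\exists y\,\theta(A,y,c)\}$ with $\theta$ a $\Pi^1_1$ formula. We make the choices of \S\ref{ss.con} canonically. Take $P$ arithmetical in $c$. Fix an arithmetical map from the reals onto the quadruples $(\vec u,S,A,y)$ consisting of an array, an infinite set, a set and a real. Let $r_\alpha$ be the $\alpha$-th real in the canonical well-order, and let $(\vec u^\alpha,S_\alpha,A,y)$ be its image. Put $A_\alpha=A$ if $\theta(A,y,c)$ holds, and $A_\alpha=\emptyset$ otherwise.

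At stage $\alpha$, let $s_\alpha$ be the sequence of all objects chosen at earlier stages. Let $\mu_\alpha<\omega_1$ be least such that $\eL_{\mu_\alpha}[c]$ contains $s_\alpha$ and satisfies $\mathrm{ZFC}^-$ together with ``every set is countable''. This model contains a real not among the earlier $r_\beta$, so it identifies $r_\alpha$ correctly. By Mostowski absoluteness it is also correct about $\theta$, and about the existence of a suitable $C$, which is a $\Sigma^1_1$ statement in a code for the data. Carry out Steps 1--4 inside this model, making least choices, and take there the least enumeration of $\G_\alpha$.

The elements of $\eL_{\mu_\alpha}[c]$ definable from $s_\alpha$ and $c$ form a transitive elementary submodel. By condensation and the minimality of $\mu_\alpha$, this is the whole model. So $\eL_{\mu_\alpha+\omega}[c]$ contains a bijection from $\N$ onto $\mu_\alpha$. Let $z_\alpha$ code the well-order of $\N$ induced by the least such bijection, and obtain $\sigma_\alpha$ by the arithmetical procedure of Lemma~\ref{l.ext}.

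The rule for stage $\alpha$ refers only to $\eL_{\mu_\alpha+\omega}[c]$ and to objects arithmetical in its members, and $s_\alpha\in\eL_{\mu_\alpha}[c]$. Let $\Psi(g,c)$ say that some sequence obeying these rules generates a group containing $g$. For $\nu$ a limit of limit ordinals, $\eL_\nu[c]\models\Psi(g,c)$ implies $g\in\G$. Conversely, $\eL_\nu[c]\models\Psi(g,c)$ holds if $g\in\G_{\alpha+1}$ and $\nu=\mu_\alpha+\omega^2$.

If $g\in\G_{\alpha+1}\setminus\G_\alpha$, then $g$ computes $z_\alpha$. So $\mu_\alpha+\omega^2$ is recursive in $g$, and $\eL_{\mu_\alpha+\omega^2}[c]$ has a code in $\Delta^1_1(g,c)$. Thus, in any outer model, $g\in\G$ if and only if either $g\in\G_0$, or some $y\in\Delta^1_1(g,c)$ codes a well-founded model of the form $\eL_\nu[c]$, with $\nu$ a limit of limits, which contains $g$ and satisfies $\Psi(g,c)$. The condition on $y$ is $\Pi^1_1$. By Kleene's theorem that $\Pi^1_1$ is closed under existential quantification over $\Delta^1_1$ reals (see \cite{MW}), the whole statement is $\Pi^1_1(c)$.
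\end{proof}

\subsection{Consequences}

Corollary~\ref{c.best} follows from Theorem~\ref{t.main} with $\T=\{\N\}$, Lemma~\ref{l.meager} and Fact~\ref{f.ed}. Here are some other instances of the theorem.

\begin{corollary}\label{c.examples}
For each of the following statements, $\eL$ contains a $\Pi^1_1$ mcg which is maximal in exactly those outer models where the statement holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No real is eventually different or Cohen over $\eL$.
\item No real is eventually different or unbounded over $\eL$.
\item Every real is constructible.
\end{enumerate}
Thus the first group survives Miller forcing but not Cohen forcing, the second survives Sacks forcing but not Miller forcing, and the third is destroyed by every new real.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l.trace} and Theorem~\ref{t.main} to the following families of closed sets coded in $\eL$. For (a), take the nowhere dense sets, and for (c) the singletons. For (b), view $\N^\N$ as a co-countable subset of $2^\N$, and take its compact subsets together with the singletons outside it. For the preservation properties of Sacks and Miller forcing, see \cite[\S7.3]{BJ}.
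\end{proof}

Following \cite[\S5]{FST}, let $\mathfrak a_g(\Gamma)$ be the least size of an mcg in the pointclass $\Gamma$. The last sentence of the next corollary answers the question posed after Theorem~8 in \cite{MiS}.

\begin{corollary}\label{c.size}
For every real $c$,
\[
\mathfrak a_g(\Pi^1_1(c))=\mathfrak a_g(\Sigma^1_2(c))=
\begin{cases}\aleph_1&\text{if $\eL[c]$ is non-meager,}\\ 2^{\aleph_0}&\text{otherwise.}\end{cases}
\]
For every $\Sigma^1_2(c)$ mcg there is a $\Pi^1_1(c)$ mcg of the same size.
\end{corollary}

\begin{proof}
No mcg is countable, by Lemma~\ref{l.escape}. There is an arithmetical mcg of size $2^{\aleph_0}$ by \cite{MeS}. A $\Sigma^1_2(c)$ mcg of smaller size has no perfect subset, so it is contained in $\eL[c]$ by the Mansfield--Solovay theorem. It then has size $\aleph_1$, and $\eL[c]$ is non-meager by Lemma~\ref{l.meager}. Conversely, if $\eL[c]$ is non-meager, Corollary~\ref{c.best} gives a $\Pi^1_1(c)$ mcg of size $\aleph_1$.
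\end{proof}

Without CH, Theorem~\ref{t.main}(2) can fail even for $\T=\{\N\}$.

\begin{proposition}\label{p.ch}
Let $M$ be obtained from a model $M_0$ of CH by adding $\aleph_2$ Cohen reals. Every mcg $\cH$ of $M$ loses its maximality in some c.c.c.\ extension in which $M$ is non-meager.
\end{proposition}

\begin{proof}
If $|\cH|=\aleph_1$, then $\cH$ lies in the model $M_1$ generated by an initial segment of the Cohen reals. Force over $M$ with the Hechler forcing of $M_1$. This makes $M_1$ meager, so it destroys $\cH$ by Lemma~\ref{l.meager}. By the product lemma, the remaining Cohen reals still form a non-meager set.

If $|\cH|=\aleph_2$, apply the $\Delta$-system lemma and CH in $M_0$ to names for distinct elements of $\cH$. We get a Borel map $F\colon2^\N\to S_\infty$, and reals $y_\xi$ ($\xi<\omega_2$) which are Cohen reals read off pairwise disjoint sets of coordinates, such that the $F(y_\xi)$ are distinct elements of $\cH$. Every non-meager Borel set of $M$ contains infinitely many $y_\xi$. So the fibers of $F$ are meager. For each word $w$ over $\cH$, the set of $y$ such that $w[F(y)]$ is a non-identity permutation with infinitely many fixed points contains no $y_\xi$, so it is meager too. Hence, if $y$ is Cohen over $M$, then $F(y)\notin\cH$ and $\langle\cH,F(y)\rangle$ is cofinitary.
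\end{proof}

\section{Questions}\label{s.q}

Our groups are free products of $\G_0$ with a free group, and Lemma~\ref{l.paths} depends on this.

\begin{question}
Can the group in Corollary~\ref{c.best} be chosen to be simple?
\end{question}

Theorem~\ref{t.main} and Proposition~\ref{p.ch} leave room between them.

\begin{question}
Which models of $\neg\mathrm{CH}$ have an mcg that survives every forcing which adds no eventually different real?
\end{question}

\end{document}
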